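\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{adef}{Definition}

\newcommand{\paramcount}[1]{\textup{\textbf{p-\#}}\textsc{#1}}
\newcommand{\iswp}{\paramcount{ISWP}$(\Phi)$}
\newcommand{\flip}{\mathbin{\triangle}}
\DeclareMathOperator{\clique}{\#Clique}

\begin{document}

\title{A short proof of hardness for two families of parameterised counting problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jerrum and Meeks proved that counting labelled $k$-vertex induced subgraphs with a given property is \#W[1]-complete if the graphs with the property realise only $o(k^2)$ different numbers of edges. They proved the same for properties defined by $o(k^2)$ intervals of permitted numbers of edges. We obtain both theorems from one short argument. Either hypothesis leaves a long run of edge counts on which the property is constant. A graph at the boundary of this run contains a large biclique, or its complement does, and this gives a direct reduction from counting cliques. The proof uses no Ramsey theory, polynomials, change of basis or treewidth.
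\end{abstract}

\section{Introduction}

Each property $\Phi$ of labelled graphs gives rise to a counting problem, studied systematically since the work of Jerrum and Meeks \cite{connected}:

\begin{quote}
\textit{Input:} A graph $G$ and a positive integer $k$. \\
\textit{Parameter:} $k$. \\
\textit{Question:} For how many $k$-tuples of distinct vertices of $G$ does the induced labelled graph satisfy $\Phi$?
\end{quote}

In \cite{families}, the same authors showed that this problem is \#W[1]-complete for two broad families of properties. Apart from the exclusion of trivial cases, these are:
\begin{enumerate}
\item properties for which the $k$-vertex graphs satisfying $\Phi$ have only $o(k^2)$ different numbers of edges (Theorem \ref{bounded-hard} below);
\item properties that hold precisely when the number of edges lies in one of $o(k^2)$ prescribed intervals (Theorem \ref{interval-hard} below).
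\end{enumerate}
The first family includes planarity and regularity, and the second includes edge-density thresholds.

The original proof for the first family starts from a counting version of Ramsey's theorem. It records, for each permitted number of edges, the largest number of small cliques in a graph with the property, and then looks for a jump among these maxima. Two algebraic proofs have appeared since. Roth, Schmitt and Wellnitz \cite{rsw} pass to a linear combination of homomorphism counts and analyse its coefficients by Hermite--Birkhoff interpolation. The simplest proof we know of is due to Curticapean and Neuen \cite{fourier}. They expand the count in terms of subgraph counts, represent it by a multilinear polynomial, and bound the degree from below by symmetrisation. They then extract a single dense term from the expansion, and appeal to the hardness of counting colourful copies of dense patterns. Both algebraic proofs yield more than \cite{families}: it is enough that $\omega(k)$ edge counts are avoided, and strong lower bounds follow under the Exponential Time Hypothesis.

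Here we show that the two theorems of \cite{families} need much less. For the first family the idea is as follows. Fix $t$ and let $k$ be large. Since few edge counts are permitted, some $t^2$ consecutive values in the middle third of the range are all forbidden. Take \emph{any} graph $H$ with the property whose number of edges is closest to this gap, say above it. Being dense, $H$ contains a biclique $K_{t,t}$. Deleting any non-empty set of edges of this biclique destroys the property. So the property tests whether all $t^2$ of these edges are present, and such a test lets us count $t$-cliques in an arbitrary graph.

Most of the ingredients have a history. Blowing up a graph that is sensitive to every change inside a clique or an independent set, and removing colours by inclusion--exclusion, is the strategy of \cite{families}. Curticapean and Liu \cite{symmetry} recently used such graphs, under the name of clique ORs, for properties defined by automorphism groups. Meeks \cite{treewidth} used edge-minimal graphs of large treewidth in a similar way, via the Excluded Grid Theorem. Bicliques serve as hard patterns in \cite{algebraic}, and the encoding of a clique by a colourful biclique is folklore. A gap in the edge counts is used in \cite{families} for the second family, where one is free to choose a graph with the required number of edges that contains a clique or an independent set. That freedom is missing for the first family. Our contribution is the observation that it is not needed once cliques are replaced by bicliques, because density alone forces a biclique. We also need no information about the graph beyond its number of edges.

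The remainder of this section fixes notation, recalls the one extremal fact that we need, and describes the model. Section \ref{construction} gives the construction, and Section \ref{hard} proves the two theorems. The only result used without proof is the \#W[1]-completeness of counting cliques.

\subsection{Notation and definitions}

Graphs are finite and simple, and $[k]=\{1,\ldots,k\}$. We write $e(G)$ for the number of edges of $G$, $G[X]$ for the subgraph induced by $X$, and $\clique_t(G)$ for the number of $t$-vertex cliques in $G$. To \emph{flip} a pair of vertices is to delete the edge between them if it is present, and to add it otherwise. The graph obtained from $H$ by flipping every pair in a set $F$ is denoted by $H \flip F$. If the vertices of a graph are partitioned into classes, a set of vertices is \emph{colourful} if it has exactly one vertex in each class.

\subsection{Parameterised counting complexity}

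We follow the definitions of Flum and Grohe \cite{flum04}. An \emph{fpt Turing reduction} solves an instance $I$ with parameter $t$ in time $f(t)|I|^{O(1)}$, using oracle queries whose parameters are at most $g(t)$, where $f$ and $g$ are computable. It is \emph{parsimonious} if it makes a single query and returns the answer unchanged. The class \#W[1] is closed under parsimonious reductions. The problem \paramcount{Clique} asks for $\clique_t(G)$, given $G$ and the parameter $t$.

\begin{thm}[Flum and Grohe \cite{flum04}]
\label{clique}
\paramcount{Clique} belongs to \#W[1] and is \#W[1]-hard.
\end{thm}

\subsection{Extremal graph theory}

We need a weak form of the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}, and we include their double counting argument.

\begin{lma}
\label{kst}
Let $t \geq 1$. If $k$ is sufficiently large, then every $k$-vertex graph with at least $\frac13\binom k2$ edges contains $K_{t,t}$ as a (not necessarily induced) subgraph.
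\end{lma}
\begin{proof}
The average degree is at least $(k-1)/3$. By convexity, the number of pairs $(v,T)$, where $T$ is a set of $t$ neighbours of the vertex $v$, is
$$\sum_v \binom{\deg v}{t} \geq k\binom{\lfloor (k-1)/3\rfloor}{t}.$$
This is of order $k^{t+1}$, so it exceeds $(t-1)\binom kt$ for large $k$. Hence some set $T$ of $t$ vertices has $t$ common neighbours, which necessarily lie outside $T$.
\end{proof}

\subsection{The model}

We work in the labelled model of \cite{connected,families}, identifying a labelled $k$-vertex graph with a graph on the vertex set $[k]$. A \emph{property} is a sequence $\Phi=(\phi_1,\phi_2,\ldots)$, where $\phi_k$ maps the graphs on $[k]$ to $\{0,1\}$ and $k \mapsto \phi_k$ is computable. We do not assume that $\phi_k$ is invariant under isomorphism.

For distinct vertices $v_1,\ldots,v_k$ of $G$, let $G[v_1,\ldots,v_k]$ be the graph on $[k]$ in which $ij$ is an edge exactly when $v_iv_j \in E(G)$. Let $Z_k(G)$ be the number of such tuples with $\phi_k(G[v_1,\ldots,v_k])=1$. The problem \paramcount{Induced Subgraph With Property}$(\Phi)$, or \iswp{} for short, asks for $Z_k(G)$, given $G$ and the parameter $k$.

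The \emph{weight} of a $k$-vertex graph $H$ is $w(H)=Z_k(H)$, the number of orderings of its vertices that satisfy $\phi_k$. Isomorphic graphs have equal weights, and grouping tuples by their underlying sets gives
\begin{equation}
\label{weights}
Z_k(G)=\sum_{X \subseteq V(G),\ |X|=k} w(G[X]).
\end{equation}
This identity takes care of the labels for the rest of the paper.

Membership of \#W[1] was established in \cite{connected}. We give a proof for completeness.

\begin{prop}
\label{in-W}
For every property $\Phi$, the problem \iswp{} lies in \#W[1].
\end{prop}
\begin{proof}
For each graph $L$ on $[k]$ with $\phi_k(L)=1$, form a graph on $[k]\times V(G)$ by joining $(i,u)$ to $(j,v)$ when $i \neq j$, $u \neq v$, and $uv \in E(G) \Leftrightarrow ij \in E(L)$. Its $k$-cliques correspond to the tuples with $G[v_1,\ldots,v_k]=L$. The disjoint union of these graphs therefore has exactly $Z_k(G)$ cliques of size $k$, and we have a parsimonious reduction to \paramcount{Clique}.
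\end{proof}

\section{The construction}
\label{construction}

Our reduction is built on a graph whose weight responds in the same way to every change between two sets of $t$ vertices.

\begin{adef}
A \emph{$t$-switch} for $\Phi$ consists of a graph $H$ on $[k]$, for some $k$, distinct vertices $a_1,\ldots,a_t,b_1,\ldots,b_t$ of $H$, and an integer $c \neq w(H)$, such that
$$w(H \flip F)=c \quad \text{for every non-empty } F \subseteq \{a_ib_j : i,j \in [t]\}.$$
\end{adef}

\subsection{Definition of the construction}

Fix a $t$-switch, with notation as above, and a graph $G=(V,E)$ on $n \geq 1$ vertices. The graph $\widetilde G$ has one class $V_x$ of vertices for each $x \in [k]$. If $x$ is one of the $a_i$ or $b_j$, then $V_x=\{x\}\times V$; otherwise $V_x$ is a single vertex.

First join every vertex of $V_x$ to every vertex of $V_y$, for each edge $xy$ of $H$. Then flip each pair $\{(a_i,u),(b_j,v)\}$ that is a \emph{conflict}, meaning that
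$$i=j \text{ and } u \neq v, \qquad\text{or}\qquad i \neq j \text{ and } uv \notin E.$$
The second alternative includes the case $i \neq j$, $u=v$.

\subsection{Properties of the construction}

For $I \subseteq [k]$, let $\widetilde G_I$ be the subgraph of $\widetilde G$ induced by $\bigcup_{x \in I}V_x$. One identity expresses all that we need.

\begin{lma}
\label{identity}
We have
$$\sum_{I \subseteq [k]}(-1)^{k-|I|}Z_k(\widetilde G_I) = c\,n^{2t}+\bigl(w(H)-c\bigr)\,t!\,\clique_t(G).$$
\end{lma}
\begin{proof}
Expand the left side using \eqref{weights}. If a $k$-set $X$ meets exactly the classes indexed by $S \subseteq [k]$, then $w(\widetilde G[X])$ receives the coefficient $\sum_{I \supseteq S}(-1)^{k-|I|}$, which is $1$ if $S=[k]$ and $0$ otherwise. So the left side is the sum of $w(\widetilde G[X])$ over the colourful sets $X$.

There are $n^{2t}$ colourful sets, each determined by its vertices $(a_i,u_i)$ and $(b_i,v_i)$ for $i \in [t]$. Such a set induces a copy of $H \flip F$, where $F$ consists of the pairs $a_ib_j$ for which $\{(a_i,u_i),(b_j,v_j)\}$ is a conflict. Its weight is thus $w(H)$ if $F=\emptyset$, and $c$ otherwise. Finally, $F=\emptyset$ if and only if $u_i=v_i$ for all $i$ and $u_iu_j \in E$ for all $i \neq j$. This happens for exactly $t!\,\clique_t(G)$ choices.
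\end{proof}

\section{Hardness results}
\label{hard}

We show that switches imply hardness, and that a gap in the edge counts produces a switch. Each of the two theorems then follows from the pigeonhole principle.

\subsection{Auxiliary results}

\begin{lma}
\label{switch-hard}
If $\Phi$ has a $t$-switch for every $t \geq 1$, then \iswp{} is \#W[1]-complete under fpt Turing reductions.
\end{lma}
\begin{proof}
By Theorem \ref{clique} and Proposition \ref{in-W}, it is enough to give a reduction from \paramcount{Clique}. On input $(G,t)$, search for a $t$-switch by examining all graphs on $[k]$, for $k=2t,2t+1,\ldots$ in turn. The search terminates and does not involve $G$, so both its running time and the resulting $k$ are computable functions of $t$. Build $\widetilde G$, which has at most $kn$ vertices, and obtain the $2^k$ numbers $Z_k(\widetilde G_I)$ by oracle calls with parameter $k$. As $w(H) \neq c$, Lemma \ref{identity} determines $\clique_t(G)$.
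\end{proof}

For a given $k$, a \emph{$t$-window} is a set of $t^2$ consecutive integers lying between $\frac13\binom k2$ and $\frac23\binom k2$. There are at least $\lfloor \binom k2/(3t^2) \rfloor$ pairwise disjoint $t$-windows, which is $\Omega(k^2)$ for fixed $t$. The next lemma is the heart of the proof.

\begin{lma}
\label{window}
Let $t \geq 1$, and let $k$ be large enough for Lemma \ref{kst}. Suppose that there are a $t$-window $J$ and an integer $c$ such that every $k$-vertex graph $H$ with $e(H) \in J$ has weight $c$, but some $k$-vertex graph has a different weight. Then $\Phi$ has a $t$-switch.
\end{lma}
\begin{proof}
Among the graphs on $[k]$ whose weight is not $c$, choose $H$ with $e(H)$ as close to $J$ as possible. Note that $e(H) \notin J$.

If $e(H)>\max J$, then $e(H)>\frac13\binom k2$, so $H$ contains a copy of $K_{t,t}$. Flipping a non-empty set of its edges lowers the number of edges by at least $1$ and at most $t^2=|J|$. The new number is therefore at least $\min J$ and less than $e(H)$, and so is strictly closer to $J$. By the choice of $H$, the new graph has weight $c$. Thus $H$, the two sides of the $K_{t,t}$ and $c$ form a $t$-switch.

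If $e(H)<\min J$, then the complement of $H$ has more than $\frac13\binom k2$ edges, so it contains a copy of $K_{t,t}$. Flipping now adds between $1$ and $t^2$ edges to $H$, and the same argument applies.
\end{proof}

\subsection{Properties that permit few edge counts}

Let $D_k=\{e(H) : \phi_k(H)=1\}$. The following is the main theorem of \cite{families} (Theorem 3.4 there).

\begin{thm}
\label{bounded-hard}
Let $\Phi$ be a property such that $|D_k|=o(k^2)$ and $\phi_k$ is not identically zero for infinitely many $k$. Then \iswp{} is \#W[1]-complete under fpt Turing reductions.
\end{thm}
\begin{proof}
Fix $t$, and take a sufficiently large $k$ for which $\phi_k$ is not identically zero. There are more than $|D_k|$ disjoint $t$-windows, so one of them misses $D_k$. Every $k$-vertex graph whose number of edges lies in this window has weight $0$, whereas some $k$-vertex graph has positive weight. Lemma \ref{window} gives a $t$-switch, and Lemma \ref{switch-hard} completes the proof.
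\end{proof}

\subsection{Properties defined by few intervals of edge counts}

The second theorem of \cite{families} (Theorem 3.5 there) follows in the same way. We ask for non-triviality only for infinitely many $k$.

\begin{thm}
\label{interval-hard}
Let $\Phi$ be a property such that $\phi_k(H)=1$ if and only if $e(H) \in \bigcup \mathcal I_k$, where $\mathcal I_k$ is a collection of $o(k^2)$ integer intervals in $\{0,\ldots,\binom k2\}$. Suppose that $\emptyset \neq \bigcup\mathcal I_k \neq \{0,\ldots,\binom k2\}$ for infinitely many $k$. Then \iswp{} is \#W[1]-complete under fpt Turing reductions.
\end{thm}
\begin{proof}
Fix $t$, and take a sufficiently large $k$ with $\emptyset \neq \bigcup\mathcal I_k \neq \{0,\ldots,\binom k2\}$. A $k$-vertex graph $H$ has weight $k!$ if $e(H) \in \bigcup \mathcal I_k$ and weight $0$ otherwise, and both cases occur. There are more than $2|\mathcal I_k|$ disjoint $t$-windows, so one of them contains no endpoint of any interval in $\mathcal I_k$. This window lies entirely inside or entirely outside $\bigcup\mathcal I_k$, so Lemma \ref{window} applies with $c=k!$ or $c=0$. The result follows from Lemma \ref{switch-hard}.
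\end{proof}

\section{Conclusions and Open Problems}

We have derived both theorems of Jerrum and Meeks from a single gap in the edge counts, and the gap may be very short compared with $k$. Indeed, \iswp{} is \#W[1]-complete whenever the differences between consecutive elements of $D_k$ are unbounded as $k$ varies. To see this, fix $t$ and take a large $k$ for which $D_k$ has consecutive elements $d<d'$ with $d'-d>t^2$. If $d' \geq \frac12\binom k2$, then any graph with $d'$ edges that satisfies $\phi_k$ contains a $K_{t,t}$, and this gives a $t$-switch with $c=0$. Otherwise $d<\frac12\binom k2$, and we use a $K_{t,t}$ in the complement of a graph with $d$ edges that satisfies $\phi_k$.

Unlike the criterion of \cite{rsw,fourier}, this condition does not require $\omega(k)$ edge counts to be avoided. It does matter that the gap lies between two elements of $D_k$. For the scorpion property, $D_k$ is an interval that omits $\Theta(k)$ values at the ends of the range, yet the counting problem is solvable in polynomial time \cite{scorpions}.

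In other respects the algebraic methods go further. Lemma \ref{kst} needs $k$ to be exponential in $t$, so our reduction does not give the strong running time lower bounds of \cite{rsw,fourier}. Moreover, some hard properties have no large switches. Counting subgraphs with an even number of edges is \#W[1]-complete \cite{even}, but this property has no $2$-switch, since flipping one pair and flipping two pairs give different weights. It would be interesting to know whether the full $\omega(k)$ criterion has a comparably direct combinatorial proof.

\end{document}
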